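\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\ot}{\otimes}

\title{Weyl modules and singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract:} Loktev conjectured that the multiplicity of the weight $\lambda-\mu$ in a local Weyl module $W(\lambda)$ for $\fg\ot A$ is a polynomial in $\lambda$ for large $\lambda$, even at a singular point of ${\rm Spec}\,A$. Using Garland's identity, we disprove this conjecture. It already fails for $\fsl_2$ and the curve $y^2=x^5$, and it fails at normal isolated singularities of every dimension $d\geq2$.

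We also determine the pairs $(\fg,\mu)$ for which polynomiality holds at all points: no simple root may occur twice in $\mu$. For these $\mu$ we give a closed formula. For all $\mu$, the order of growth is the one that Loktev predicted.
\end{small}

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra, let $A$ be a finitely generated commutative $\C$-algebra, and let $\fm$ be a maximal ideal of $A$. Extending a construction of Chari and Pressley \cite{CP}, Feigin and Loktev \cite{FL} attached to each dominant weight $\lambda=\sum\lambda_i\omega_i$ a finite-dimensional $\fg\ot A$-module $W(\lambda)$, the {\it local Weyl module} at $\fm$. Its character is an invariant of the singularity of ${\rm Spec}\,A$ at $\fm$.

For $\fg=\fsl_2$, the subspace of weight $n-2$ in $W(n)$ is $A/\fm^n$. Its dimension is the Hilbert--Samuel function, which is a polynomial for large $n$. Loktev proposed that all weight multiplicities behave in this way. Write $d=\dim A_\fm$, and fix a sum $\mu=\sum\mu_i\alpha_i$ of simple roots.

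\bigskip
\noindent
{\bf Conjecture A \cite[Conj.~1]{L}.} {\em
\begin{enumerate}
\item[{\rm (i)}] At a smooth point with $d>0$, the multiplicity $\dim W(\lambda)_{\lambda-\mu}$ is a polynomial in $\lambda$, of degree $d\mu_i$ in $\lambda_i$.
\item[{\rm (ii)}] At an arbitrary point, there is a weight $\nu$ such that the same holds whenever $\lambda-\nu$ is dominant.
\end{enumerate}}

\bigskip
\noindent
The evidence is collected in \cite{L}. The conjecture holds at smooth points of curves. For $\fg=\fsl_r$ and $\lambda=n\omega_1$, it holds at smooth points of surfaces, by \cite{FL} and Haiman's theorem \cite{H}, and at the node $xy=0$, by work of Kuwabara \cite{Ku}. When $A$ is a polynomial ring, polynomiality in $n$ of each fixed graded piece of a weight space of $W(n\omega_1)$ follows, for large $n$, from \cite{CEF}.

In the present paper, we show that Conjecture A is false. The method comes from Lau and Mathieu \cite{LM}. They use Garland's identity \cite{G} to convert the boundedness of weights into an explicit relation among power sums. They deduce that high powers of elements act as zero, and hence that Weyl modules for Jordan algebras are finite dimensional. We apply the identity to each weight space in turn. The nilpotency relations confine the weight space to a finite box. The remaining relations are Taylor coefficients of rational functions, and we count them by the orders of their poles. These orders detect features of the singularity that the Hilbert--Samuel function does not see.

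Our first main result appears as Theorem \ref{curve-thm}.

\bigskip
\noindent
{\bf Theorem B.} {\em Let $\fg=\fsl_2$, and let $\fm$ be the singular point of the curve $y^a=x^b$, where $2\leq a<b$ are coprime. Then
$$\dim W(n)_{n-4}=\frac{a^2}{2}\left(1-\frac{a-1}{2(b-1)}\right)n^2+O(n).$$}

\bigskip
\noindent
For $y^2=x^5$, the leading coefficient is $7/4$. The leading coefficient of an integer-valued quadratic polynomial lies in $\frac12\Z$, so this contradicts Conjecture A(ii).

The failure is not special to $\fsl_2$. We say that $\mu$ is {\it multiplicity-free} if $\mu_i\leq1$ for all $i$. The next statement combines Theorems \ref{free-thm} and \ref{general-thm}.

\bigskip
\noindent
{\bf Theorem C.} {\em If $\mu$ is multiplicity-free, then both parts of Conjecture A hold for every $A$ and $\fm$. For every other $\mu$, part {\rm (ii)} fails for the curve $y^2=x^b$ whenever $b$ is odd and sufficiently large.}

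\bigskip
\noindent
Nor is it special to curves, as we show in Theorem \ref{normal-thm}.

\bigskip
\noindent
{\bf Theorem D.} {\em Let $\fg=\fsl_2$ and $d\geq2$. For all but finitely many $r$, the function $\dim W(n)_{n-4}$ is not eventually polynomial at the normal isolated singularity $y^2=x_1^{2r}+\cdots+x_d^{2r}$.}

\bigskip
\noindent
The degrees in the conjecture are nevertheless the correct orders of growth, for all $\fg$, $\mu$ and $A$ (Theorem \ref{growth-thm}). All of our counterexamples are singular. We do not decide part (i) when $d\geq2$ and $\mu$ is not multiplicity-free.

\section{Weight spaces of Weyl modules}

All vector spaces and tensor products are over $\C$. We write $\epsilon:A\to A/\fm=\C$ for the quotient map, $\ell(j)=\dim A/\fm^j$, and $x(c)=x\ot c$ for $x\in\fg$ and $c\in A$.

\subsection{Local Weyl modules}

Fix a triangular decomposition $\fg=\fn^-\oplus\mathfrak h\oplus\fn^+$ with Chevalley generators $e_i,h_i,f_i$. The {\it Verma module} of weight $\lambda$ is generated by a vector $v$ with relations
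$$(\fn^+\ot A)v=0,\qquad h_i(c)v=\lambda_i\epsilon(c)v.$$
Its quotient by the relations $f_i(1)^{\lambda_i+1}v=0$ is $W(\lambda)$. This is the universal finite-dimensional module with such a generator \cite{FL,CFK}. For $\fg=\fsl_2$, we put
$$w_k(n)=\dim W(n)_{n-2k}.$$

\subsection{Garland's identity}

Let $\fg=\fsl_2$, with standard basis $\{e,h,f\}$. We identify the subspace of weight $n-2k$ in the Verma module with the algebra $\Lambda_k=(A^{\ot k})^{S_k}$, by sending $f(b)^kv$ to $b^{\ot k}$. For $c\in A$, let $c_i\in A^{\ot k}$ denote $c$ placed in the $i$th factor. Then $h(c)$ acts as multiplication by $n\epsilon(c)-2(c_1+\cdots+c_k)$. These power sums generate $\Lambda_k$, so the weight spaces of a submodule are ideals.

Garland's identity \cite{G} (see also \cite{CP,LM}) is the Gauss decomposition of a product of two elementary matrices. Applied to $v$, it reads
$$\exp(u\,e(c))\exp(f(1))\,v=(1+u\epsilon(c))^n\exp\big(f((1+uc)^{-1})\big)\,v.$$
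Taking the component of weight $n-2k$ gives
\begin{equation}\label{garland}
\sum_{M\geq0}\frac{k!\,u^M}{M!\,(M+k)!}\,e(c)^Mf(1)^{M+k}v=(1+u\epsilon(c))^n\prod_{i=1}^k(1+uc_i)^{-1}.
\end{equation}

Let $\sh_M(c)=\sh_M(c_1,\ldots,c_k)$ be the complete homogeneous symmetric polynomial of degree $M\geq0$. Let $I_{n,k}\subseteq\Lambda_k$ and $J_{n,k}\subseteq A^{\ot k}$ be the ideals generated by
$$\{\sh_M(c)\,:\,c\in\fm,\ M\geq n-k+1\}.$$
Averaging over $S_k$ shows that $J_{n,k}\cap\Lambda_k=I_{n,k}$. Since the characteristic is zero, these ideals contain all polarizations of their generators. In particular, $J_{n,1}=\fm^n$. The formula
$$\sh_M(c_1,\ldots,c_{k-1})=\sh_M(c_1,\ldots,c_k)-c_k\,\sh_{M-1}(c_1,\ldots,c_k)$$
shows that
\begin{equation}\label{nested}
J_{n,k}\ \hbox{contains}\ J_{n,j}\ \hbox{placed in any $j$ of the $k$ factors.}
\end{equation}

The following presentation is equivalent to the description by symmetric coinvariants in \cite{FL}. We derive it from (\ref{garland}).

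\begin{proposition}\label{presentation}
We have $W(n)_{n-2k}\cong\Lambda_k/I_{n,k}$.
\end{proposition}

\noindent
{\bf Proof.} Let $N$ be the submodule of the Verma module generated by $f(1)^{n+1}v$. If $c\in\fm$, then (\ref{garland}) shows that $e(c)^Mf(1)^{M+k}v$ is a nonzero multiple of $\sh_M(c)$. Hence $N$ contains $I=\bigoplus_kI_{n,k}$.

Conversely, $I$ is stable under $h\ot A$, and it is stable under $f\ot A$ by (\ref{nested}). The algebra $\cU(e\ot A)$ is spanned by the powers $e(c)^M$. It is therefore enough to check that $e(c)^{n+1-k}f(1)^{n+1}v\in I_{n,k}$ for all $c\in A$. Write $c=\epsilon(c)+c'$. The right side of (\ref{garland}) equals
$$\sum_{M\geq0}(-u)^M\,\sh_M(c')\,(1+u\epsilon(c))^{n-k-M}.$$
The terms with $M\leq n-k$ have degree at most $n-k$ in $u$. The coefficient of $u^{n+1-k}$ thus lies in $I_{n,k}$.\qed

\subsection{Reduction to rank one}

Return to an arbitrary $\fg$, and put $\fa=\fn^-\ot A$. Let $N_i=\bigoplus_kI_{\lambda_i,k}$, viewed inside $S(f_i\ot A)\subseteq\cU(\fa)$. The space $N_iv$ is stable under $\mathfrak h\ot A$ and $e_i\ot A$, and it is killed by $e_j\ot A$ for $j\neq i$. It follows that
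\begin{equation}\label{left-ideal}
W(\lambda)\cong\cU(\fa)\Big/\sum_i\cU(\fa)N_i.
\end{equation}

Let $\fk\subseteq\fa$ be the Lie subalgebra generated by the spaces $f_i\ot\fm^{\lambda_i}\subseteq N_i$. For a positive root $\beta=\sum\beta_i\alpha_i$, put $\lambda_\beta=\sum\beta_i\lambda_i$. Then $\fk=\bigoplus_\beta\fg_{-\beta}\ot\fm^{\lambda_\beta}$, and $W(\lambda)$ is a quotient of $\widetilde W=\cU(\fa)/\cU(\fa)\fk$. By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{pbw}
\dim\widetilde W_{\lambda-\mu}=\sum_{\sum k_\beta\beta=\mu}\ \prod_{\beta>0}\dim S^{k_\beta}(A/\fm^{\lambda_\beta}).
\end{equation}

\begin{theorem}\label{free-thm}
If $\mu$ is multiplicity-free, then for every dominant $\lambda$,
$$\dim W(\lambda)_{\lambda-\mu}=\sum_\pi\ \prod_{C\in\pi}\ell\Big(\sum_{i\in C}\lambda_i\Big),$$
where $\pi$ runs over the partitions of $\{i:\mu_i=1\}$ into connected subdiagrams of the Dynkin diagram. Both parts of Conjecture A hold for $\mu$.
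\end{theorem}

\noindent
{\bf Proof.} Only the components $I_{\lambda_i,1}=\fm^{\lambda_i}$ of the $N_i$ contribute to (\ref{left-ideal}) in this weight. Hence $W(\lambda)_{\lambda-\mu}=\widetilde W_{\lambda-\mu}$. A sum of distinct simple roots is a root exactly when its support is connected, so the formula is (\ref{pbw}).

The function $\ell(j)$ is a polynomial of degree $d$ for large $j$. At a smooth point with $d>0$, it equals $\binom{j+d-1}{d}$ for all $j\geq0$. This gives the last assertion.\qed

\bigskip

In what follows, $\lambda\to\infty$ means that every $\lambda_i$ tends to infinity.

\begin{theorem}\label{growth-thm}
Assume that $d>0$, and put $G(\lambda)=\prod_i\lambda_i^{d\mu_i}$. Then $\dim W(\lambda)_{\lambda-\mu}=O(G(\lambda))$ on the region where all $\lambda_i\geq1$. As $\lambda\to\infty$,
$$\dim W(\lambda)_{\lambda-\mu}=\prod_iw_{\mu_i}(\lambda_i)+o(G(\lambda)),$$
and the ratio $\dim W(\lambda)_{\lambda-\mu}/G(\lambda)$ stays between two positive constants.
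\end{theorem}

\noindent
{\bf Proof.} Since $\ell(j)=O(j^d)$, each term of (\ref{pbw}) is $O(G(\lambda))$. A term involving a non-simple root $\beta$ is $o(G(\lambda))$, because $\lambda_\beta=o(\prod\lambda_i^{\beta_i})$. The sum of these terms is the dimension of $[\fa,\fa]\widetilde W$ in weight $\lambda-\mu$. It therefore bounds the dimension of $[\fa,\fa]W(\lambda)$ in that weight. By (\ref{left-ideal}),
$$W(\lambda)/[\fa,\fa]W(\lambda)\cong\bigotimes_iS(f_i\ot A)/N_i,$$
which proves the asymptotic formula.

Finally, let $k\geq1$ and $j=\lfloor(n-k+1)/k\rfloor$. Each generator of $I_{n,k}$ vanishes in $(A/\fm^j)^{\ot k}$. Hence $w_k(n)\geq\dim S^k(A/\fm^j)$, which has order $n^{dk}$.\qed

\bigskip

Our counterexamples will violate the following consequence of polynomiality.

\begin{lemma}\label{integrality}
Assume that $d>0$ and that $\dim W(\lambda)_{\lambda-\mu}$ is a polynomial on a translate of the dominant cone. Then, as $\lambda\to\infty$, the product
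$$\prod_i\frac{(d\mu_i)!\;w_{\mu_i}(\lambda_i)}{\lambda_i^{d\mu_i}}$$
converges to an integer.
\end{lemma}

\noindent
{\bf Proof.} By Theorem \ref{growth-thm}, the polynomial has degree at most $d\mu_i$ in $\lambda_i$. By the same theorem, the product converges to $\prod(d\mu_i)!$ times the coefficient of $G(\lambda)$. This number is the finite difference of the polynomial of order $d\mu_i$ in each $\lambda_i$, and so it is an integer.\qed

\section{Counterexamples}

We will use two elementary facts.

\begin{enumerate}
\item[{\rm (F1)}] If $g,g'$ are commuting operators on a finite-dimensional space $X$, then $\dim\ker g=\dim X/gX$ and $\dim X/gg'X\leq\dim X/gX+\dim X/g'X$.
\item[{\rm (F2)}] Let $R(s)$ be a polynomial of degree $\gamma$ with $R(0)\neq0$. Record $L$ consecutive Taylor coefficients of each proper fraction with denominator $R$. The resulting subspace of $\C^L$ has dimension $\min(\gamma,L)$.
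\end{enumerate}

\noindent
Fact (F2) holds because the Taylor coefficients form the general solution of a linear recurrence of order $\gamma$, whose two extreme coefficients are nonzero.

\subsection{Monomial curves}

Until Section \ref{normal-section}, we let $2\leq a<b$ be coprime, and take
$$A=\C[s^a,s^b]\cong\C[x,y]/(y^a-x^b),\qquad\fm=(s^a,s^b).$$
Put $N=an$ and $S=\C[s_1,\ldots,s_k]$. Let $\widetilde J_k=J_{n,k}S$. This ideal is homogeneous. By (\ref{nested}), it contains
$$\mathcal O=(s_1^N,\ldots,s_k^N).$$
We first pass to the normalization, by an argument familiar from Hilbert--Kunz theory \cite{M}.

\begin{lemma}\label{normalization}
For fixed $k\geq1$, we have $k!\,w_k(n)=\dim S/\widetilde J_k+O(n^{k-1})$.
\end{lemma}

\noindent
{\bf Proof.} Write $I=I_{n,k}$ and $\widetilde\Lambda=S^{S_k}$. Since $S$ is free of rank $k!$ over $\widetilde\Lambda$, we have $\dim S/\widetilde J_k=k!\dim\widetilde\Lambda/I\widetilde\Lambda$.

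The element $g=(s_1\cdots s_k)^{ab}$ satisfies $g\widetilde\Lambda\subseteq\Lambda_k$. It therefore kills the kernel and the cokernel of the map $\Lambda_k/I\to\widetilde\Lambda/I\widetilde\Lambda$. By (F1), their dimensions are at most $\dim\Lambda_k/(I,g)$ and $\dim\widetilde\Lambda/(I,g)$, respectively. These are bounded by the dimensions of $A^{\ot k}/(s_1^N,\ldots,s_k^N,g)$ and $S/(\mathcal O,g)$. By (F1) again, each is at most $kabN^{k-1}$.\qed

\begin{theorem}\label{curve-thm}
For $A=\C[s^a,s^b]$, we have
$$w_2(n)=\frac{a^2}{2}\left(1-\frac{a-1}{2(b-1)}\right)n^2+O(n).$$
\end{theorem}

\noindent
{\bf Proof.} Write $S=\C[s,t]$ and $J=\widetilde J_2$. We compute $\dim J/\mathcal O$ one degree at a time. The ideal $J$ vanishes in degrees below $N-a$, so we consider the degree $D=N-a+\delta$ with $\delta\geq0$. The degrees with $\delta<a-1$ contribute $O(n)$ in total.

For $\delta\geq a-1$, a form $F=\sum F_\sigma s^\sigma t^{D-\sigma}$ is determined modulo $\mathcal O$ by the coefficients $F_\sigma$ with
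\begin{equation}\label{window}
\delta-a+1\leq\sigma\leq N-1.
\end{equation}
There are $L=N+a-1-\delta$ of these, and we may assume that $L>0$. Put $Q=(s^a-t^a)/(s-t)$. We claim that
\begin{equation}\label{claim}
\dim(J/\mathcal O)_D=\min\Big(\frac{a-1}{b-a}\,\delta,\ N-\delta\Big)+O(1),
\end{equation}
where the error is bounded in terms of $a$ and $b$.

\medskip
\noindent
{\it Upper bound.} The elements $c\in\fm$ with a nonzero coefficient of $s^a$ are Zariski dense, so they suffice to generate $J$. Such an element is a polynomial in $s^a$ plus terms of degree at least $b$. Hence
$$c(s)-c(t)=(s-t)(Qw+\psi),$$
where $w(0,0)\neq0$ and $\psi$ has order at least $b-1$. For $M\geq n-1$,
$$(s-t)(Qw+\psi)\,\sh_M(c)=c(s)^{M+1}-c(t)^{M+1}\in\mathcal O.$$
Let $E=\lfloor\delta/(b-a)\rfloor+1$ and $g=(s-t)Q^E$. The polynomial $Qw+\psi$ divides $(Qw)^E-(-\psi)^E$, and $w$ is invertible modulo $\mathcal O$. Since $\sh_M(c)$ has order at least $N-a$, we obtain
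$$gJ\subseteq\mathcal O+(s,t)^{1+E(b-1)+N-a}.$$
The forms in $gJ_D$ have degree $1+E(a-1)+N-a+\delta$. This is smaller than the last exponent, because $\delta<E(b-a)$. Therefore $gJ_D\subseteq\mathcal O$.

The relation $gF\in\mathcal O$ says that the coefficients (\ref{window}) of $F$ satisfy a linear recurrence of order $\deg g$. Thus
$$\dim(J/\mathcal O)_D\leq\min\big((a-1)E+1,\,L\big).$$

\medskip
\noindent
{\it Lower bound.} Let $H_m\in J$ be the coefficient of $z^m$ in $\sh_{n-1}(s^a+zs^b,\,t^a+zt^b)$. It is a form of degree $N-a+(b-a)m$. Set $t=1$ and work in $\C[[s,z]]$. We have $\sh_{n-1}(X,Y)=(Y^n-X^n)/(Y-X)$, and here $X^n$ is divisible by $s^N$. Modulo $s^N$, it follows that $H_m(s,1)$ agrees with
$$\rho_m(s)=[z^m]\,\frac{(1+z)^n}{(1-s^a)+z(1-s^b)}=\sum_{j=0}^m(-1)^j\binom n{m-j}\frac{(1-s^b)^j}{(1-s^a)^{j+1}}.$$
The function $\rho_m$ has at most a simple pole at $1$. At every other $a$th root of unity $\zeta$, it has a pole of order exactly $m+1$, since $\zeta^b\neq1$. It has no other finite poles, and its degree at infinity is at most $(b-a)m-a$.

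Let $p(s)$ be a polynomial of degree at most $\delta-(b-a)m$. Homogenizing $p$ and multiplying by $H_m$ gives a form $F\in J_D$. The polynomial part of $p\rho_m$ has degree at most $\delta-a$. The coefficients (\ref{window}) of $F$ are therefore Taylor coefficients of the proper part of $p\rho_m$.

Let $E'$ be the number of integers $m\geq0$ with $\delta-(b-a)m\geq a-2$. For each such $m$, we can prescribe the values of $p$ at the $a-1$ roots $\zeta\neq1$. By induction on $m$, the resulting proper parts and $1/(1-s)$ together span all proper fractions with denominator $(1-s)Q(s,1)^{E'}$. By (F2),
$$\dim(J/\mathcal O)_D\geq\min\big((a-1)E'+1,\,L\big)-1.$$
Both $E$ and $E'$ equal $\delta/(b-a)+O(1)$, so (\ref{claim}) is proved.

\medskip
The graph of the main term in (\ref{claim}) is a triangle with base $N$ and height $N(a-1)/(b-1)$. Summing over $\delta$, we obtain
\begin{equation}\label{area}
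\dim S/\widetilde J_2=\left(1-\frac{a-1}{2(b-1)}\right)N^2+O(n).
\end{equation}
The theorem now follows from Lemma \ref{normalization}.\qed

\begin{example}{\em
By Lemma \ref{integrality}, the function $w_2(n)$ can be eventually polynomial only if $2(b-1)$ divides $a^2(a-1)$. For each $a$, this excludes all but finitely many $b$. The simple singularities $y^2=x^5$ and $y^3=x^5$ give the leading coefficients $7/4$ and $27/8$, and both are counterexamples to Conjecture A(ii).

The curves $y^2=x^{2r+1}$ all have the same tangent cone. Their leading coefficients $2-\frac1{2r}$ are distinct and have unbounded denominators. For $r=1$, we get the value $3/2$, which is also the value for the node obtained from \cite{Ku}.}
\end{example}

\subsection{Arbitrary Lie algebras and weights}

For $k\geq3$, we do not need the exact leading coefficient of $w_k(n)$. It is enough to place it strictly below, but close to, its obvious upper bound.

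\begin{proposition}\label{squeeze}
Let $k\geq2$ and $\kappa=\binom k2$. For $A=\C[s^a,s^b]$, every limit point of the sequence $k!\,w_k(n)/(an)^k$ lies in the interval
$$\left[1-\frac{\kappa ka}{b},\ \ 1-\frac{a-1}{2(b-1)}\right].$$
\end{proposition}

\noindent
{\bf Proof.} By Lemma \ref{normalization}, we may replace $k!\,w_k(n)$ with $\dim S/\widetilde J_k$. By (\ref{nested}), this dimension is at most $N^{k-2}\dim\C[s,t]/\widetilde J_2$. The upper bound follows from (\ref{area}).

For the lower bound, let $c\in\fm$ have a nonzero coefficient of $s^a$, and put $g=\prod_{i<j}(s_i^a-s_j^a)$. Then
$$\prod_{i<j}\big(c(s_i)-c(s_j)\big)=gw+\psi,$$
where $w$ has a nonzero constant term and $\psi$ has order at least $b$. The bialternant formula expresses $(gw+\psi)\,\sh_M(c)$ as a determinant with one column equal to $(c(s_i)^{M+k-1})_i$. For $M\geq n-k+1$, this determinant lies in $\mathcal O$.

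Take $E=\lceil kN/b\rceil$, so that $\psi^E\in\mathcal O$. Since $gw+\psi$ divides $(gw)^E-(-\psi)^E$, we get $g^E\widetilde J_k\subseteq\mathcal O$. Now (F1) gives
$$\dim\widetilde J_k/\mathcal O\leq\dim S/(\mathcal O,g^E)\leq E\sum_{i<j}\dim S/(\mathcal O,s_i^a-s_j^a)\leq E\kappa aN^{k-1}.$$
As $\dim S/\mathcal O=N^k$, the lower bound follows.\qed

\begin{theorem}\label{general-thm}
Let $\fg$ be any simple Lie algebra, and suppose that $\mu$ is not multiplicity-free. Put $|\mu|=\sum\mu_i$, and let $b$ be an odd integer with
$$b>2^{|\mu|}\sum_i\mu_i^2(\mu_i-1).$$
For $A=\C[s^2,s^b]$, the function $\dim W(\lambda)_{\lambda-\mu}$ is not a polynomial on any translate of the dominant cone.
\end{theorem}

\noindent
{\bf Proof.} We have $w_0(n)=1$, and $w_1(n)=2n+O(1)$ by Lemma \ref{normalization}. Apply Proposition \ref{squeeze} with $a=2$ to each index with $\mu_i\geq2$. There is at least one such index. Every limit point of $\prod_i\mu_i!\,w_{\mu_i}(\lambda_i)/\lambda_i^{\mu_i}$ therefore lies between
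$$2^{|\mu|}\Big(1-\frac1b\sum_i\mu_i^2(\mu_i-1)\Big)\quad\hbox{and}\quad2^{|\mu|}\Big(1-\frac1{2(b-1)}\Big).$$
These limit points are strictly between $2^{|\mu|}-1$ and $2^{|\mu|}$, so Lemma \ref{integrality} applies.\qed

\subsection{Normal singularities}\label{normal-section}

Let $d\geq2$ and $r\geq2$. Put $P=\C[x_1,\ldots,x_d]$, with maximal ideal $\fm_P=(x_1,\ldots,x_d)$, and let
$$A=A_r=P[y]/(y^2-x_1^{2r}-\cdots-x_d^{2r}).$$
This is a hypersurface of dimension $d\geq2$ with an isolated singularity at the origin, so it is normal. We grade it by $\deg x_l=1$ and $\deg y=r$.

Write $B=A\ot A$, with $c'=c\ot1$ and $c''=1\ot c$, and abbreviate $x=x_1$. Let $J=J_{n,2}$. Let $J^0\subseteq J$ be the ideal of $B$ generated by the $\sh_M(c',c'')$ with $c\in\fm_P$ and $M\geq n-1$. It contains $\fm_P^n$ in each tensor factor, and hence contains all elements of degree at least $2n+2r$.

\begin{proposition}\label{defect}
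There are positive constants $C_d$, independent of $r$, and $\eta_{d,r}$ such that, for all large $n$,
$$\eta_{d,r}\,n^{2d}\leq\dim(J/J^0)^{S_2}\leq\frac{C_d}{r-1}\,n^{2d}.$$
\end{proposition}

\noindent
{\bf Proof.} {\it Upper bound.} Let $\partial_1,\partial_2$ be the partial derivatives of a polynomial in two variables. Let $J^m$ be the ideal of $B$ generated by the elements
$$(\partial_1^i\partial_2^j\sh_M)(c',c''),\qquad i+j\leq m,\quad M\geq n-1,\quad c\in\fm_P.$$
Let $\varphi(c',c'')$ be one of these generators. Differentiating with respect to $c$ in the directions $x$ and $x^2$ shows that $J^m$ contains
$$x'\,\partial_1\varphi+x''\,\partial_2\varphi\quad\hbox{and}\quad(x')^2\partial_1\varphi+(x'')^2\partial_2\varphi.$$
By Cramer's rule, $gJ^{m+1}\subseteq J^m$, where $g=x'x''(x'-x'')$.

Every element of $\fm$ has the form $c+yp$ with $c\in\fm_P$ and $p\in P$. Expand $\sh_M(c+yp)$ by Taylor's formula in $y'p'$ and $y''p''$. The terms of order $m$ lie in $J^m$, and they involve only degrees at least $n-1+(r-1)m$. For $m>E=\lceil(n+2r+1)/(r-1)\rceil$, they therefore lie in $J^0$. Thus $J\subseteq J^E$ and $g^EJ\subseteq J^0$. By (F1),
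$$\dim J/J^0\leq E\,\dim B/(J^0,g).$$
As a $P\ot P$-module, $B/J^0$ is a quotient of four copies of $(P/\fm_P^n)^{\ot2}$. Each of the three factors of $g$ has a cokernel of dimension $O(n^{2d-1})$ on this module, with a constant depending only on $d$. This proves the upper bound.

\medskip
\noindent
{\it Lower bound.} The ideal $J$ is generated by symmetric elements, and $B$ is a finite $\Lambda_2$-module. Hence $\dim J/J^0$ is at most a constant times $\dim(J/J^0)^{S_2}$, and it suffices to bound $\dim J/J^0$ from below.

Introduce parameters $u_l,v_l$ for $2\leq l\leq d$, and consider the two formal arcs
$$x=\tau,\qquad x_l=u_l\tau+v_l\tau^2,\qquad y=\pm\,\tau^r\Big(1+\sum_l(u_l+v_l\tau)^{2r}\Big)^{1/2}.$$
Use the sign $+$ and $\tau=s$ on the first tensor factor, and the sign $-$ and $\tau=t$ on the second. This gives a homomorphism
$$\Phi:\ B\to\C[[u,v,s,t]]/(s^n,t^n).$$
Put $\Psi(F)=(t-s)\Phi(F)$. If $c\in\fm_P$ has a nonzero coefficient of $x$, then $\Phi(c''-c')$ is a unit times $t-s$. So $\Psi(\sh_M(c',c''))$ is a multiple of $\Phi((c'')^{M+1}-(c')^{M+1})$, which vanishes for $M\geq n-1$. Such $c$ suffice to generate $J^0$, and therefore $\Psi(J^0)=0$.

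Let $H_m\in J$ be the coefficient of $z^m$ in $\sh_{n-1}(x'+zy',\,x''+zy'')$. Put $q=\lfloor(n-1)/((r+4)(d+1))\rfloor$, and consider the elements
$$F=H_m\,(x')^j\prod_{l=2}^d(x_l')^{\alpha_l}\,(x'x_l''-x''x_l')^{\beta_l}\in J,$$
where $0\leq j,\alpha_l,\beta_l\leq q$ and $dq<m\leq(d+1)q$. There are at least $q^{2d}$ of them. We will show that their images under $\Psi$ are linearly independent.

Suppose that there is a nontrivial relation. Among the pairs $(\alpha,\beta)$ occurring in it, choose one with $|\alpha|+|\beta|$ minimal and, subject to this, with $|\alpha|$ maximal. We have
$$\Phi(x_l')=s(u_l+v_ls),\qquad\Phi(x'x_l''-x''x_l')=v_l\,st(t-s).$$
Only the elements with this pair $(\alpha,\beta)$ contribute to the coefficient of $u^\alpha v^\beta$. We obtain a nontrivial relation modulo $(s^n,t^n)$ among the forms
\begin{equation}\label{forms}
s^{j+|\alpha|+|\beta|}\,t^{|\beta|}\,(t-s)^{|\beta|+1}\,[z^m]\,\sh_{n-1}(s+zs^r,\,t-zt^r).
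\end{equation}
The form (\ref{forms}) has degree $n+\delta$, where $\delta=(r-1)m+j+|\alpha|+3|\beta|$. We may assume that all forms in the relation have the same $\delta$. They are then indexed by distinct values of $m$.

Set $t=1$. As in the proof of Theorem \ref{curve-thm}, the form (\ref{forms}) agrees modulo $s^n$ with
$$s^{j+|\alpha|+|\beta|}\,(1-s)^{|\beta|+1}\,[z^m]\,\frac{(1-z)^n}{(1-s)-z(1+s^r)}.$$
This rational function has degree at most $\delta$ at infinity. Its only finite pole is at $s=1$, and has order exactly $m-|\beta|\geq1$. For $\delta<\sigma<n$, the coefficient of $s^\sigma$ is thus a polynomial in $\sigma$ of degree exactly $m-|\beta|-1$.

These are the coefficients that survive modulo $(s^n,t^n)$. Our choice of $q$ gives $m+\delta\leq n-1$, so there are at least $m$ of them. Polynomials of distinct degrees less than $n-1-\delta$ are linearly independent on $n-1-\delta$ points. This contradiction proves the lower bound.\qed

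\begin{theorem}\label{normal-thm}
Fix $d\geq2$. There are only finitely many $r$ for which the function $w_2(n)$ of $A_r$ is eventually polynomial.
\end{theorem}

\noindent
{\bf Proof.} The algebra $B$ is free over $P\ot P$ on $1,y',y'',y'y''$, and $J^0$ is extended from $P\ot P$. The number $\theta(n)=\dim(B/J^0)^{S_2}$ is therefore independent of $r$. It is $O(n^{2d})$, so we may choose a limit point $\theta$ of the sequence $\theta(n)/n^{2d}$. By Proposition \ref{presentation},
$$w_2(n)=\theta(n)-\dim(J/J^0)^{S_2}.$$

Suppose that $w_2(n)$ is eventually polynomial for $A_r$. By Lemma \ref{integrality}, the sequence $w_2(n)/n^{2d}$ converges to an element $\theta_r$ of $\frac1{(2d)!}\Z$. By Proposition \ref{defect},
$$\theta-\frac{C_d}{r-1}\leq\theta_r<\theta.$$
For large $r$, this interval contains no element of $\frac1{(2d)!}\Z$.\qed

\begin{remark}{\em
The term $\frac{a-1}{2(b-1)}$ in Theorem \ref{curve-thm} comes from the poles of $\rho_m$ at the roots of unity $\zeta\neq1$. They correspond to pairs of points of the curve with the same $x$-coordinate, and each additional order of pole costs $b-a$ in degree. Proposition \ref{defect} uses the two sheets of a double cover in the same way. A smooth germ has no such pairs for a general projection to $\C^d$. Our argument therefore gives no counterexample to Conjecture A(i), which remains open in general.}
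\end{remark}

\end{document}
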